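# Eichler cohomology in general weights and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract** The theorem of Knopp and Mawi describes cusp forms of arbitrary real weight by the cohomology of a Fuchsian group with coefficients in holomorphic functions of polynomial growth. We show that it is the one-dimensional case of a theorem on all smooth projective varieties. Every such variety contains a Zariski open set $\Gamma\backslash\Omega$, with $\Omega$ a bounded domain, such that the coherent cohomology of every vector bundle, in every degree, is Eichler cohomology of $\Gamma$ in Knopp's sense. The same holds for the moduli stack of stable curves and the mapping class group. For these groups, and for lattices acting on bounded symmetric domains, we prove that every matrix factor of automorphy of polynomial growth is algebraic, and that its Eichler cohomology in degree $\dim\Omega$ is dual to a space of cusp forms.

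## 1 Introduction

Let $\Gamma$ be a cofinite Fuchsian group with cusps. Eichler [12] described its modular forms of even weight by cohomology with coefficients in polynomials. To reach all real weights, Knopp [19] replaced the polynomials by the space $\mathcal P$ of holomorphic functions on the upper half plane that are $O(|z|^A+y^{-B})$ for some $A$ and $B$. He conjectured the following theorem, whose proof was completed in [20].

**Theorem 1** (Knopp–Mawi) *For every real $r$ and every unitary multiplier system $v$ of weight $r$, Eichler integrals induce a bijection $S_{2-r}(\Gamma,\overline v)\to H^1_{r,v}(\Gamma,\mathcal P)$.*

Neururer [29] proved this again for $r\neq1$ by treating it as a duality. Cusp forms are also Serre dual to the first cohomology of a line bundle on the compactified curve. So Theorem 1 says that a group cohomology agrees with a coherent cohomology. In this article we show that this agreement depends neither on the dimension, nor on a transitive Lie group, nor on the form of the factor of automorphy.

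Let $X=\Gamma\backslash\Omega$ be a complex manifold with universal covering $\pi:\Omega\to X$. Let $d$ be the Kobayashi distance on $\Omega$, fix $o\in\Omega$, and put

$$h(z)=e^{d(o,z)},\qquad \|\gamma\|=h(\gamma o).$$

We write $a\preceq b$ if $a\le Cb^N$ for some constants $C,N$, and $a\approx b$ if also $b\preceq a$. Let $\mathcal P$ be the algebra of holomorphic functions on $\Omega$ with $|f|\preceq h$. On the upper half plane this is Knopp's space. For a Hermitian holomorphic vector bundle $E$ on $X$, let $\mathcal P(E)$ be the $\Gamma$-module of holomorphic sections $s$ of $\pi^*E$ with $|s|\preceq h$. A bundle that comes from a compactification of $X$ is given a metric that is smooth there.

A *factor of automorphy of polynomial growth* is a map $J:\Gamma\times\Omega\to\mathrm{GL}_m(\mathbb C)$, holomorphic in $z$, with

$$J(\gamma\delta,z)=J(\gamma,\delta z)J(\delta,z),\qquad |J(\gamma,z)|\preceq\|\gamma\|h(z).$$

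We write $\mathcal P_J$ for $\mathcal P^m$ with the action $f|\gamma(z)=J(\gamma,z)^{-1}f(\gamma z)$.

**Theorem 2** *Let $Y$ be a smooth complex projective variety and $L$ a very ample line bundle on it. There is a Zariski open set $X=\Gamma\backslash\Omega$ in $Y$, with $\Omega$ a contractible bounded domain, such that*

$$H^q(\Gamma,\mathcal P(E))\cong H^q(Y,E)$$

*for every vector bundle $E$ on $Y$ and every $q\ge0$. Moreover, there is a scalar factor of automorphy $J$ of polynomial growth with*

$$H^q(\Gamma,\mathcal P_{J^k})\cong H^q(Y,L^k)\qquad\text{for all }k\in\mathbb Z,\ q\ge0.$$

The next theorem starts from an arbitrary factor of automorphy and produces the algebraic bundle.

**Theorem 3** *Let $X=\Gamma\backslash\Omega$, of dimension $n$, and its compactification $\overline X$ be one of the following.*

*(a) $\Omega$ is a bounded symmetric domain, $\Gamma$ is a product of neat irreducible lattices, and $\overline X$ is the product of smooth projective toroidal compactifications.*

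*(b) $\Omega$ is the Teichmüller space $T_{g,s}$, and $\Gamma$ is a torsion-free subgroup of finite index in the pure mapping class group $\mathrm{Mod}_{g,s}$, such that the normalisation $\overline X$ of the stack $\overline{\mathcal M}_{g,s}$ in $X$ is a smooth projective variety.*

*(c) $X$ is a tower in the sense of Sect. 6, with the compactification constructed there. The open set in Theorem 2 is of this kind.*

*Let $J$ be any factor of automorphy of polynomial growth. Then the local automorphic forms of moderate growth for $J$ are the sections of an algebraic vector bundle $\overline E_J$ on $\overline X$, and*

$$H^q(\Gamma,\mathcal P_J)\cong H^q(\overline X,\overline E_J)\qquad\text{for all }q.$$

*In particular, these groups are finite-dimensional and vanish for $q>n$. The group $H^n(\Gamma,\mathcal P_J)$ is dual to the space of cusp forms for the Serre dual factor.*

Every lattice and every mapping class group has a normal subgroup of finite index as in (a) or (b), and its own cohomology is obtained by taking invariants. In case (b) we also prove that

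$$H^q(\mathrm{Mod}_{g,s},\mathcal P(E))\cong H^q(\overline{\mathcal M}_{g,s},E)\tag{1}$$

for every vector bundle $E$ on $\overline{\mathcal M}_{g,s}$.

In case (a) the duality is given by Eichler integrals. Let $\Omega\subset\mathbb C^n$ be in its Harish-Chandra realisation, with Bergman kernel $\mathcal K$. Let $\mathrm{jac}(\gamma,z)$ be the complex Jacobian determinant, and fix a logarithm of it for each $\gamma$. A *multiplier system of weight $r$* is a map $v:\Gamma\to U(m)$ for which $J=v\cdot\mathrm{jac}^{-r/2}$ is a factor of automorphy. We write $H^q_{r,v}(\Gamma,\mathcal P)$ for $H^q(\Gamma,\mathcal P_J)$. Let $S_{2-r}(\Gamma,\overline v)$ be the space of holomorphic automorphic forms for $\overline v\cdot\mathrm{jac}^{r/2-1}$ whose invariant norm is $O(e^{-Nd(\Gamma o,z)})$ for all $N$. To such a form $g$ we attach the homogeneous cocycle

$$\phi_g(\gamma_0,\dots,\gamma_n)(z)=\int_{\Delta(\gamma_0^{-1}o,\dots,\gamma_n^{-1}o)}\overline{g(\tau)}\,\mathcal K(z,\tau)^{r/2}\,d\overline\tau_1\wedge\dots\wedge d\overline\tau_n,$$

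where $\Delta$ is the simplex obtained by iterated geodesic coning.

**Theorem 4** *For every lattice $\Gamma\subset\mathrm{Aut}(\Omega)^0$, every real $r$ and every multiplier system $v$ of weight $r$, the map $g\mapsto[\phi_g]$ is an antilinear bijection*

$$S_{2-r}(\Gamma,\overline v)\longrightarrow H^n_{r,v}(\Gamma,\mathcal P).$$

For $n=1$ this is Theorem 1 and its vector-valued form, with weight one included. For $n>1$ it covers, for example, Hilbert and Siegel cusp forms of low or half-integral weight.

Several earlier results are close to ours. Bruggeman, Choie and Diamantis [6] treat complex weights in dimension one, with other coefficient modules. For cocompact and for rank one lattices, Bunke and Olbrich [7, 8] compute cohomology with coefficients in distribution globalisations, which overlaps with Theorem 4 for those lattices. Mumford [28] extended the bundles of homogeneous factors to toroidal compactifications, and Harris [14] and Su [30] described their cohomology by automorphic forms. For metrics of bounded curvature there is an extension theorem of Mochizuki [26, Ch. 21], following Cornalba, Griffiths and Simpson. Our extension theorem assumes a growth condition on $J$ and nothing about curvature. The uniformisation of Zariski open sets by bounded domains is due to Griffiths [13].

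The proof resolves $\mathcal P(E)$ by $(0,q)$-forms of polynomial growth on $\Omega$. Exactness comes from $L^2$ estimates; see [16, 21] for related uses of these on covering spaces. Two further facts are needed. The first is that the resolution is $\Gamma$-acyclic, which is a quantitative filling property of $\Gamma$. The second is that its invariants compute coherent cohomology on $\overline X$. This rests on a normal form for $J$ near the boundary, proved in Sect. 2 by Fourier analysis. Section 3 combines these facts under four geometric hypotheses, which Sects. 4, 5 and 6 verify in the cases (a), (b) and (c).

### 1.1 Preliminaries

From now on $X$ is a connected smooth quasi-projective variety of dimension $n$. We fix a smooth projective compactification $\overline X$ whose boundary $D$ is a normal crossing divisor, possibly empty. The constants $c,C,N$ may change from line to line.

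A *standard chart* is a coordinate polydisc $U=\{|z_j|<e^{-1}\}$ in $\overline X$, relatively compact in a larger one, in which $D=\{z_1\cdots z_\ell=0\}$. For $j\le\ell$ we write $z_j=e^{iw_j}$ and $w_j=x_j+iy_j$, so that $y_j>1$. For $\xi\in\mathbb R^\ell$ put $z^\xi=e^{i\xi\cdot w}$ and $|z|^\xi=e^{-\xi\cdot y}$.

Fix a continuous function $\Lambda\ge1$ on $X$ that is comparable with $1+\sum y_j$ in each standard chart. Fix also a Hermitian metric $\omega_{\log}$ on the logarithmic tangent bundle. In a standard chart it is comparable with $\sum_{j\le\ell}|dw_j|^2+\sum_{j>\ell}|dz_j|^2$.

For a Banach space $V$, let $\mathcal M(\Gamma,V)$ be the space of functions $f:\Gamma\to V$ with $|f(\gamma)|\preceq\|\gamma\|$. It is a $\Gamma$-module under $(f|\delta)(\gamma)=f(\delta\gamma)$.

**Definition 1** We call $X\subset\overline X$ *well uniformised* if $X$ has a complete Kähler metric $\omega$, comparable with the Kobayashi metric, such that the following hold.

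(A) $\omega_{\log}\le C\Lambda^N\omega$.

(B) For each $x\in\Omega$ there is a holomorphic embedding $\iota_x$ of the unit ball of $\mathbb C^n$ in $\Omega$ with $\iota_x(0)=x$, such that $\iota_x^*\omega$ is comparable with the Euclidean metric, uniformly in $x$.

(C) There is a continuous function $\varphi$ on $\Omega$ with $0\le\varphi\le C(1+\log h)$ and $i\partial\overline\partial\varphi\ge\omega$.

(D) $\Omega$ is contractible, and $H^q(\Gamma,\mathcal M(\Gamma,V))=0$ for all $q>0$ and all $V$.

The next two lemmas use only (B) and (C).

**Lemma 1** *(i) The volume of $\{h\le T\}$ and the number of $\gamma$ with $\|\gamma\|\le T$ are $\preceq T$.*

*(ii) On $\Omega$ the metric $\omega$ is comparable with a Hermitian metric of bounded geometry.*

*(iii) There is a smooth function $\psi\ge0$ on $\Omega$ with $i\partial\overline\partial\psi\ge\omega$ and $e^\psi\approx h$.*

*Proof* By (B), for a small fixed $\epsilon$ every ball of radius $2\epsilon$ is covered by boundedly many balls of radius $\epsilon$, and these have bounded volume. By induction a ball of radius $R$ is covered by $Ce^{CR}$ of them. This proves (i), since sufficiently small balls around the points $\gamma o$ are disjoint.

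Choose charts $\iota_{x_\nu}$ of bounded overlap such that the images of the ball of radius $1/4$ cover $\Omega$. A fixed bump function gives a partition of unity $(\chi_\nu)$. By Cauchy's estimates for the transition maps, its derivatives of each order are uniformly bounded in the charts. Patching the Euclidean metrics with it proves (ii).

The function $\psi_0=\sum\chi_\nu\log h(x_\nu)$ differs from $\log h$ by a bounded amount and has bounded complex Hessian. For large $N$, the function $\psi_0+N\varphi$ satisfies the two estimates in (iii), with $2\omega$ in place of $\omega$. Richberg's theorem [10, Ch. I, §5] makes it smooth. □

Let $\widehat X$ be the real oriented blow-up of $\overline X$ along $D$. It is a compact manifold with corners and interior $X$. Let $\widehat\Omega\supset\Omega$ be its universal covering.

**Lemma 2** *We have $\omega\le C\omega_{\log}$, and $h\preceq1+|w|$ on any lift of a standard chart. For compact $Q\subset\widehat\Omega$,*

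$$h(\gamma z)\approx\|\gamma\|\Lambda(z)\qquad(\gamma\in\Gamma,\ z\in Q\cap\Omega).\tag{2}$$

*In particular, $\Lambda\preceq h$ on $\Omega$.*

*Proof* A slightly enlarged standard chart lifts to a holomorphic map from a product of half planes and discs to $\Omega$. This map decreases Kobayashi distances. Hence $h\preceq1+|w|$ and

$$\omega\le C\Big(\sum_{j\le\ell}y_j^{-2}|dw_j|^2+\sum_{j>\ell}|dz_j|^2\Big).\tag{3}$$

It follows that $h\preceq\Lambda$ on $Q\cap\Omega$.

The monodromy around $z_j=0$ has infinite order. Otherwise a finite cover of a transversal punctured disc would lift to $\Omega$. On it $\psi$ would be subharmonic and $O(1+\log y_j)$, hence bounded by the maximum principle. The lift would then stay in a compact set, although its projection tends to $D$.

Let $z\in\Omega$ lie over the chart. By (3), a conjugate $\delta$ of this monodromy moves $z$ by at most $C/y_j$. The elements $\delta^k$ with $0\le k\le y_j$ are distinct and have norm at most $Ch(z)^2$. Lemma 1(i) gives $y_j\preceq h(z)$, so $\Lambda\preceq h$. Now (2) follows from $h(\gamma z)\le\|\gamma\|h(z)$ and $\|\gamma\|\le h(\gamma z)h(z)$. □

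We fix a non-negative $\chi\in C_c^\infty(\widehat\Omega)$ with $\sum_\gamma\chi\circ\gamma=1$. Smooth functions on $\widehat\Omega$ have locally bounded differential for $\omega_{\log}$. So (A) implies $|d\chi|\preceq\Lambda$.

### 1.2 Cohomology

The following criterion for (D) is in the spirit of Meyer's theorem on combable groups [24].

**Proposition 1** *Assume (A), (B) and (C). Suppose there is a locally Lipschitz homotopy $H:[0,1]\times\Omega\to\Omega$ from the constant map $o$ to the identity, with*

$$h(H(t,z))+|dH(t,z)|\preceq h(z).$$

*Then (D) holds.*

*Proof* Triangulate $\widehat X$. The simplicial chains $C_\bullet$ of $\widehat\Omega$ form a finite free resolution of $\mathbb C$ over $\mathbb C\Gamma$. Hence $H^*(\Gamma,\mathcal M(\Gamma,V))$ is computed by the $V$-valued cochains $c$ with $|c(\gamma\sigma)|\preceq\|\gamma\|$ for each simplex $\sigma$.

Lift a smooth partition of unity subordinate to the open stars to a partition $(\lambda_p)$ on $\widehat\Omega$. Whitney's map

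$$Wc=\sum c(p_0,\dots,p_q)\,\lambda_{p_0}\,d\lambda_{p_1}\wedge\dots\wedge d\lambda_{p_q}$$

commutes with the differentials. By (A) and (2), $|Wc|\preceq h$.

Push $\widehat X$ into its interior by a map homotopic to the identity and Lipschitz on simplices. Let $\kappa:\widehat\Omega\to\Omega$ be the equivariant lift, and put $c'(\sigma)=\int_{\kappa\sigma}Wc$. The map $c\mapsto c'$ is induced by an endomorphism of $C_\bullet$ that preserves the augmentation. It is therefore the identity on cohomology.

If $c$ is a cocycle of positive degree, let $b(\tau)$ be the integral of $Wc$ over $H([0,1]\times\kappa\tau)$. The bounds on $H$ give $|b(\gamma\tau)|\preceq\|\gamma\|$, and by Stokes' theorem $c'$ is the coboundary of $b$. □

A factor of automorphy $J$ of polynomial growth defines a holomorphic bundle $E_J$ on $X$. We give it the invariant metric

$$|v|_z^2=\sum_\gamma\chi(\gamma z)\,|J(\gamma,z)v|^2.$$

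In this sum $\|\gamma\|\preceq h(z)$ by (2), and $J(\gamma,z)^{-1}=J(\gamma^{-1},\gamma z)$. So the metric agrees with the Euclidean one up to powers of $h$, and $\mathcal P(E_J)=\mathcal P_J$. By (2), any two invariant metrics with this property agree up to powers of $\Lambda$.

**Definition 2** A Hermitian bundle $E$ on $X$ is *admissible* if it is of the form $E_J$, or if it is the restriction of a Hermitian holomorphic bundle on $\overline X$ and has bounded curvature with respect to $\omega$.

We write $\overline E$ for the sheaf on $\overline X$ of holomorphic sections of $E$ of *moderate growth*, that is, with $|s|\preceq\Lambda$ locally. The space $S(E)$ of *cusp forms dual to $E$* consists of the holomorphic sections of $K_X\otimes E^*$ whose norm is $O(\Lambda^{-N})$ for all $N$.

## 2 Factors of automorphy at the boundary

In this section and the next, $X$ is well uniformised. We first show that every admissible bundle has exponents at the boundary, as a unitary multiplier system has at a cusp.

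**Proposition 2** *Let $E$ be admissible of rank $m$. Every $p\in\overline X$ is the centre of a standard chart $U$ with the following property. There are a holomorphic frame $e_1,\dots,e_m$ of $E$ on $U\cap X$ and $\alpha_1,\dots,\alpha_m\in[0,1)^\ell$ such that*

$$c\Lambda^{-N}\max_b|g_b||z|^{\alpha_b}\le\Big|\sum_bg_be_b\Big|\le C\Lambda^N\max_b|g_b||z|^{\alpha_b}\qquad(g_b\in\mathbb C).\tag{4}$$

*Proof* Only the case $E=E_J$, $p\in D$ needs proof. Take a standard chart $U$ centred at $p$, and write $u=(z_{\ell+1},\dots,z_n)$. On the universal covering of $U\cap X$, with coordinates $(w,u)$, the bundle $E$ is $\mathbb C^m$ with its standard frame $\varepsilon_1,\dots,\varepsilon_m$. By Lemma 2 its metric is Euclidean up to powers of $1+|w|$. The translations $T_k:w\mapsto w+2\pi k$, $k\in\mathbb Z^\ell$, act on it isometrically. Put $\rho=\prod_jw_j^{-N}$, with $N$ so large that

$$|\rho v|\le C|v|_{\mathrm{euc}}\prod|w_j|^{-2},\qquad|\rho v|_{\mathrm{euc}}\le C|v|\prod|w_j|^{-2},\tag{5}$$

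and likewise for $E^*$.

*Step 1: approximate frames.* For $\xi\in[0,1)^\ell$ consider the Poincaré series

$$s_{b,\xi}=\sum_{k\in\mathbb Z^\ell}T_k^*(\rho z^{-\xi}\varepsilon_b).$$

By (5) it is a holomorphic section of $E$ on $U\cap X$, and

$$|s_{b,\xi}|\le C|z|^{-\xi},\qquad\int_{[0,1)^\ell}z^\xi s_{b,\xi}\,d\xi=\rho\,\varepsilon_b.$$

The dual frame gives sections $t_{a,\eta}$ of $E^*$ in the same way. For parameters $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m$ put

$$s_b=s_{b,\xi_b},\quad t_a=t_{a,\eta_a},\quad G=\det\big(\langle t_a,s_b\rangle\big),\quad\sigma=\sum\xi_b+\sum\eta_a.$$

Then $|G|\le C|z|^{-\sigma}$. So $G=z^{-\lfloor\sigma\rfloor}G_0$ with $G_0$ holomorphic on $U$, where integer and fractional parts are taken coordinatewise. By the maximum principle, $G_0$ is bounded near $p$ uniformly in the parameters. Multilinearity of the determinant gives

$$\rho^{2m}=\int z^{\{\sigma\}}G_0\,d\xi_1\cdots d\eta_m.\tag{6}$$

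Let $0<\epsilon<1$. There are parameters with $G_0(p)\ne0$ and $\{\sigma_j\}<\epsilon$ for all $j$. Otherwise the integrand of (6) would be uniformly $O(e^{-\epsilon y})$ on the ray $w=(iy,\dots,iy)$, $u=0$, whereas $|\rho|$ is a power of $y$ there.

For such parameters, the vectors $|z|^{\xi_b}s_b$ and $|z|^{\eta_a}t_a$ are bounded. Near $p$, the determinant of their pairings has modulus at least $c|z_1\cdots z_\ell|^\epsilon$. So the $s_b$ form a frame near $p$, and Cramer's rule gives

$$c|z_1\cdots z_\ell|^\epsilon\max_b|g_b||z|^{-\xi_b}\le\Big|\sum g_bs_b\Big|\le C\max_b|g_b||z|^{-\xi_b}.\tag{7}$$

The corresponding estimate holds for the $t_a$.

*Step 2: orders of vanishing.* Let $s\ne0$ be a holomorphic section of $E$ on $U\cap X$, bounded by a power of $|z_1\cdots z_\ell|^{-1}$. Let $\nu_j(s)$ be the supremum of the $\beta$ such that, near $p$ and for some $A$,

$$|s|=O\Big(|z_j|^\beta\prod_{k\le\ell,\ k\ne j}|z_k|^{-A}\Big).$$

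By (7), the coefficients $g_b$ of $s$ are meromorphic at $p$, and $\nu_j(s)$ lies within $\epsilon$ of $\min_b(\mathrm{ord}_{z_j}g_b-\xi_{b,j})$. Thus, for every $\epsilon$, the values of $\nu_j$ in $\mathbb R/\mathbb Z$ lie in $m$ arcs of length $2\epsilon$. Hence $\nu_j$ takes at most $m$ values modulo $\mathbb Z$.

We claim that near $p$

$$|s|\le C\Lambda^N|z|^{\nu(s)}.\tag{8}$$

Regard $F=\rho s$ as a $\mathbb C^m$-valued function. By (5) and Cauchy's theorem, the integral

$$\widehat F(\lambda,u)=\int_{\mathbb R^\ell}F(x+iy,u)\,e^{-i\lambda\cdot(x+iy)}\,dx\qquad(\lambda\in\mathbb R^\ell)$$

converges, does not depend on $y$, and is holomorphic in $u$.

Suppose $\lambda_j<\nu_j(s)$. Take $u$ small and the other $y_k$ large, and let $y_j\to\infty$. This shows that $\widehat F(\lambda,u)=0$ for small $u$, and hence for all $u$. Taking $y=(2,\dots,2)$ gives $|\widehat F|\le Ce^{2\sum\lambda_j}$. Fourier inversion now yields $|F|_{\mathrm{euc}}\le Ce^{-\nu(s)\cdot y}$ when all $y_j\ge3$. Restricting to $0\le x_j\le2\pi$ proves (8). This whole step applies to $E^*$ as well.

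*Step 3: removing $\epsilon$.* Consider the sums of $m$ values of $\nu_j$ on $E$ and $m$ values of $\nu_j$ on $E^*$. They form a finite set modulo $\mathbb Z$. Choose $\epsilon$ so small that, for each $j$, any such sum within $\epsilon$ of an integer is that integer. Take $s_b,t_a$ from Step 1 for this $\epsilon$, and put $\mu=\sum\nu(s_b)+\sum\nu(t_a)$.

The bounds on $s_b$ and $t_a$ give $\mu\ge-\sigma$. By (8) we have $|G|\le C\Lambda^N|z|^\mu$, so $G_0(p)\neq0$ gives $\mu\le-\lfloor\sigma\rfloor$. Therefore $\mu=-\lfloor\sigma\rfloor$.

The vectors $|z|^{-\nu(s_b)}s_b$ and $|z|^{-\nu(t_a)}t_a$ thus have norm $\preceq\Lambda$, and the determinant of their pairings is bounded away from zero near $p$. Cramer's rule proves (4) on a smaller chart, with $e_b=z^{-\lfloor\nu(s_b)\rfloor}s_b$ and $\alpha_b=\{\nu(s_b)\}$. □

**Corollary 1** *The sheaf $\overline E$ is an algebraic vector bundle, and $S(E)=H^0(\overline X,K_{\overline X}\otimes\overline E^*)$.*

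*Proof* Let $g$ be holomorphic on $U\cap X$ and $\alpha\in[0,1)^\ell$. Then $|g||z|^\alpha\preceq\Lambda$ holds locally if and only if $g$ extends holomorphically to $U$. So the $e_b$ are a basis of $\overline E$, which is algebraic by GAGA.

Up to powers of $\Lambda$, the norm of $g\,dz_1\wedge\dots\wedge dz_n\otimes e_b^*$ is $|gz_1\cdots z_\ell||z|^{-\alpha_b}$. This is locally $O(\Lambda^{-N})$ for all $N$ if and only if $g$ extends holomorphically. □

## 3 The Duality theorem

Let $E$ be admissible. Let $A^q$ be the space of $\pi^*E$-valued $(0,q)$-forms $u$ on $\Omega$ such that, for some $N$,

$$\int_\Omega\big(|u|^2+|\overline\partial u|^2\big)h^{-N}\omega^n<\infty.$$

Derivatives are taken in the sense of distributions. Let $\mathcal A^q$ be the sheaf on $\overline X$ of $E$-valued $(0,q)$-forms on $X$ that locally satisfy the same condition with $\Lambda$ in place of $h$. By (A) and Lemma 2 we may use $\omega_{\log}$ in place of $\omega$ here. Lemma 1(i) and (2) give

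$$(A^q)^\Gamma=\mathcal A^q(\overline X).\tag{9}$$

**Proposition 3** *The complex $A^\bullet$ is a resolution of $\mathcal P(E)$.*

*Proof* If $E=E_J$, we may use the Euclidean metric on $\pi^*E$ without changing $A^q$ or $\mathcal P(E)$. So in both cases $\pi^*E$ has bounded curvature.

For a holomorphic section $s$, the function $|s|^2e^{C|\zeta|^2}$ is then plurisubharmonic in each chart of (B), where $\zeta$ is the coordinate. The mean value inequality and Lemma 1(i) show that the kernel of $\overline\partial$ on $A^0$ is $\mathcal P(E)$.

View $(0,q)$-forms as $(n,q)$-forms with values in $\pi^*E\otimes K_\Omega^{-1}$. Give $K_\Omega^{-1}$ the metric from Lemma 1(ii), multiplied by $e^{-N\psi}$. For all large $N$, the curvature of the tensor product is at least $\omega$ in the sense of Nakano. On a complete Kähler manifold, every closed square integrable $(n,q)$-form with $q\geq1$ and values in such a bundle is $\overline\partial$ of a square integrable form [10, Ch. VIII, §§4, 6]. Since $e^\psi\approx h$, this proves exactness. □

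**Proposition 4** *We have $H^k(\Gamma,A^q)=0$ for all $k>0$.*

*Proof* Let $V_N$ be the Hilbert space of forms $v$ supported in $\operatorname{supp}\chi$ for which $v$ and $\overline\partial v$ are square integrable with weight $\Lambda^{-N}$. Put $\mathcal M=\bigcup_N\mathcal M(\Gamma,V_N)$. By (2), Lemma 1(i) and the bound on $d\chi$, there are equivariant maps

$$A^q\to\mathcal M,\quad u\mapsto(\chi\,\gamma^*u)_\gamma,\qquad\qquad\mathcal M\to A^q,\quad(v_\gamma)\mapsto\sum_\gamma(\gamma^{-1})^*v_\gamma.$$

Their composite is the identity of $A^q$. As $\widehat X$ is a compact classifying space for $\Gamma$, cohomology of $\Gamma$ commutes with increasing unions. So $\mathcal M$ is acyclic by (D), and so is its direct summand $A^q$. □

The next statement is an $L^2$ version, with real exponents, of the Dolbeault lemma of Harris and Phong [15].

**Proposition 5** *The complex $\mathcal A^\bullet$ is a fine resolution of $\overline E$.*

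*Proof* The sheaves are modules over $C^\infty_{\overline X}$, so they are fine. By Proposition 2 it suffices to treat the trivial line bundle with norm $|z|^\alpha$, $\alpha\in[0,1)^\ell$, on a standard chart. Laurent expansion shows that the kernel in degree zero is $\mathcal O$.

Let $\overline D_j$ be $\partial/\partial\overline w_j$ for $j\le\ell$ and $\partial/\partial\overline z_j$ for $j>\ell$. For $j\le\ell$, let $H_N$ be the $L^2$ space of the $j$-th punctured disc with measure $e^{-2\alpha_jy}y^{-N}dx\,dy$, where $N\geq0$. For $j>\ell$, let $H_N$ be the ordinary $L^2$ space of the disc. We claim that $\overline D_j:H_{N+2}\to H_N$ is surjective on its maximal domain.

On the disc this follows from the Cauchy transform. On the punctured disc, expand functions as $e^{\alpha_jy}\sum_kf_k(y)e^{ikx}$. Up to a constant factor, the equation becomes $v'+\mu v=f$ with $\mu=k+\alpha_j$. Take

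$$v(y)=\int_1^ye^{-\mu(y-t)}f(t)\,dt\quad(\mu\ge0),\qquad v(y)=-\int_y^\infty e^{\mu(t-y)}f(t)\,dt\quad(\mu<0).$$

Both operators are bounded from $L^2(y^{-N})$ to $L^2(y^{-N-2})$, uniformly in $k$. For the first this is Hardy's inequality. For the second it is Young's inequality, since $\mu\le\alpha_j-1<0$ and $t/y\le1+t-y$. This proves the claim.

Let $R_j:H_N\to H_{N+2}$ give the solution of least norm, and let $\Pi_j$ be the orthogonal projection of $H_{N+2}$ onto the kernel. These operators are bounded, $\overline D_jR_j=1$, and $R_j\overline D_j=1-\Pi_j$ on the maximal domain. We let them act in the $j$-th variable on the product.

Let $u$ be a closed form of positive degree that involves only differentials of index at most $j$. Write $u=\vartheta_j\wedge a+b$, where $\vartheta_j$ is $d\overline w_j$ or $d\overline z_j$, and $a,b$ involve only smaller indices. Then $a$ and $b$ are holomorphic in the variables of index greater than $j$. Also $\overline D_jb=\overline\partial'a$, where $\overline\partial'$ is the part of $\overline\partial$ in the first $j-1$ variables.

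Pair this equation with a test function in all variables but the $j$-th. The resulting coefficients of $b$ lie in the maximal domain, so applying $R_j$ gives $\overline\partial'R_ja=(1-\Pi_j)b$. Therefore

$$u-\overline\partial(R_ja)=\Pi_jb.$$

The right side lies in the complex and involves only indices less than $j$. Descending induction on $j$ shows that $u$ is exact. □

**Theorem 5** *Let $X\subset\overline X$ be well uniformised and $E$ admissible. Then there are natural isomorphisms*

$$H^q(\Gamma,\mathcal P(E))\cong H^q(\mathcal A^\bullet(\overline X))\cong H^q(\overline X,\overline E).$$

*Moreover, $(f,[u])=\int_Xf\wedge u$ is a perfect pairing between $S(E)$ and $H^n(\Gamma,\mathcal P(E))$.*

*Proof* The isomorphisms follow from (9) and Propositions 3, 4 and 5.

The integral converges because $f$ decreases faster than any power of $\Lambda$. For $v\in\mathcal A^{n-1}(\overline X)$, both $f\wedge v$ and its differential are integrable on the complete manifold $X$. So $\int_X f\wedge\overline\partial v=0$ by Stokes' theorem, and the pairing is well defined. Every class has a representative that is smooth on $\overline X$. By Corollary 1 the pairing is therefore that of Serre duality. □

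Theorem 3 follows once we know that the varieties in (a), (b) and (c) are well uniformised.

## 4 Symmetric domains and the Petersson inner product

**Proposition 6** *The varieties in Theorem 3(a) are well uniformised.*

*Proof* Let $\omega$ be the Bergman metric and $o=0$. Homogeneity gives (B) and the comparison with the Kobayashi metric.

The domain $\Omega$ is the unit ball of a norm $|\cdot|_\Omega$, so $h\approx(1-|z|_\Omega)^{-1}$. We have $\mathcal K(0,0)\le\mathcal K(z,z)\le C(1-|z|_\Omega)^{-2n}$. Hence $\varphi=\log(\mathcal K(z,z)/\mathcal K(0,0))$ satisfies (C).

It suffices to check (A) for irreducible, non-cocompact $\Gamma$. By Margulis' theorem, either $\Gamma$ is arithmetic or $\Omega$ is a Euclidean ball. In the first case the compactification is that of [1]. Mumford [28, Theorem 3.1 and Proposition 3.4] proved that the invariant metric and its inverse have logarithmic growth in frames of $\Omega^1(\log D)$, which is (A).

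In the second case the compactification is that of [27]. The cusp groups are unipotent because $\Gamma$ is neat. A cusp has coordinates $(w,u)$ with $t=\operatorname{Im}w-|u|^2$ large, the boundary is $e^{iw}=0$, and $u$ may be kept bounded. There $\omega$ is comparable with $t^{-2}|dw-2i\,\overline u\cdot du|^2+t^{-1}|du|^2$, which again gives (A).

Finally, $H(t,z)=tz$ satisfies the hypothesis of Proposition 1. □

*Proof* (of Theorem 4) For an automorphism $\gamma$ of $\Omega$ we have

$$\mathcal K(\gamma z,\gamma\tau)\,\mathrm{jac}(\gamma,z)\,\overline{\mathrm{jac}(\gamma,\tau)}=\mathcal K(z,\tau).\tag{10}$$

Taking $\tau=z$ gives $|\mathrm{jac}(\gamma,z)|^{\pm1}\preceq h(\gamma o)h(z)$, so $J=v\cdot\mathrm{jac}^{-r/2}$ has polynomial growth. Since $\mathcal K(z,0)$ is constant, transitivity also shows that $\mathcal K$ has no zeros and that $|\mathcal K(z,\tau)|^{\pm1}\preceq h(z)h(\tau)$. We use the branch of $\mathcal K^{r/2}$ that is positive on the diagonal. With it, (10) may be raised to the power $r/2$.

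Suppose first that $\Gamma$ is as in Theorem 3(a). We may give $E_J$ the metric $|\cdot|^2\mathcal K(z,z)^{-r/2}$. By (2), $\Lambda(z)\approx e^{d(\Gamma o,z)}$, so $S(E_J)=S_{2-r}(\Gamma,\overline v)$.

Let $\mathcal D^q$ be the space of smooth $\mathbb C^m$-valued $q$-forms $\Phi(\tau,z)$ in $\tau\in\Omega$ that depend holomorphically on $z\in\Omega$ and satisfy $|\Phi|+|d_\tau\Phi|\preceq h(\tau)h(z)$. The group acts by pull-back in $\tau$ and through $J$ in $z$. The Poincaré lemma for the contraction $t\tau$ shows that $\mathcal D^\bullet$ is a resolution of $\mathcal P_J$.

This resolution has two morphisms extending the identity of $\mathcal P_J$. Integration over geodesic simplices maps it to the standard homogeneous resolution. Setting $\tau=z$ and taking the $(0,q)$-part maps it to $A^\bullet$. The second map commutes with the differentials because $\Phi$ is holomorphic in $z$.

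For $g\in S_{2-r}(\Gamma,\overline v)$, the form $\Phi_g=\overline{g(\tau)}\,\mathcal K(z,\tau)^{r/2}d\overline\tau$ lies in $\mathcal D^n$. It is closed, and it is invariant by (10). Its two images are $\phi_g$ and $\overline{g(z)}\,\mathcal K(z,z)^{r/2}d\overline z$, which therefore represent the same class. So the pairing of Theorem 5 is

$$(f,[\phi_g])=\int_Xf(z)^t\,\overline{g(z)}\,\mathcal K(z,z)^{r/2}\,dz\wedge d\overline z.$$

This is a non-zero constant times the Petersson inner product. Hence $g\mapsto[\phi_g]$ is injective. It is surjective because the pairing is perfect and the spaces are finite-dimensional.

A general lattice has a normal subgroup $\Gamma'$ of finite index as in Theorem 3(a). The map $g\mapsto\Phi_g$ is $\Gamma$-equivariant, so the theorem follows by taking $\Gamma/\Gamma'$-invariants. □

*Remark 1* If $\Omega$ is reducible, the same proof allows a different real weight on each factor.

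## 5 Moduli of curves

Let $X$ be as in Theorem 3(b). Normal subgroups with the required property were constructed by Looijenga [22] and by Boggi and Pikaart [5]. By Royden's theorem the Kobayashi metric is the Teichmüller metric. We use three further results.

1. There is an invariant complete Kähler metric $\omega$, comparable with the Teichmüller metric, with $\omega=d(i\theta)$ for a bounded $(1,0)$-form $\theta$ on $\Omega$ (McMullen [23, Theorem 1.1 and its proof]).

2. The function $d(o,\cdot)$ is plurisubharmonic. Indeed, it is the supremum over curves $\alpha$ of $\frac12\log(\mathrm{Ext}_z(\alpha)/\mathrm{Ext}_o(\alpha))$ by Kerckhoff [18], and these functions are plurisubharmonic by Miyachi [25].

3. The Teichmüller metric has a bounded quasi-geodesic bicombing (Durham, Minsky and Sisto [11, §1.1]). Its paths from $o$ give a map $\sigma:\mathbb R\times\Omega\to\Omega$ with $\sigma(t,z)=o$ for $t\le0$, with $\sigma(t,z)=z$ for $t\ge C(1+\log h(z))$, and with
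$$d(\sigma(t,z),\sigma(t',z'))\le C(1+|t-t'|+d(z,z')).$$

**Proposition 7** *The variety $X$ is well uniformised, and every vector bundle on $\overline X$ is admissible.*

*Proof* The image of the Bers embedding centred at any point lies between the balls of radii $1/2$ and $3/2$ of a norm on $\mathbb C^n$ [23, §2]. Every such norm is comparable with a Hermitian norm, with constants depending only on $n$. This gives (B).

Since $\omega$ is real, $\theta+\overline\theta$ is closed. It is thus the differential of a real Lipschitz function $\varphi_0$, and $\omega=-i\partial\overline\partial\varphi_0$. For large $N$ the function $N(1+d(o,\cdot))-\varphi_0$ satisfies (C).

The logarithmic cotangent bundle of $\overline X$ is the bundle of regular quadratic differentials on the stable curves, with simple poles allowed at the marked points. The Teichmüller cometric is the $L^1$ norm. Near the $j$-th node the family has an equation $\zeta\zeta'=z_j^{k_j}$. A local section is $F\,(d\zeta/\zeta)^2$ there, with $F$ holomorphic. Its residue along $z_j=0$ is a non-zero multiple of the value of $F$ at the node.

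The collar around this node contributes $O(y_j)$ to the $L^1$ norm, and the complement of the collars contributes $O(1)$. Dualising gives (A). If all residues vanish, then $F=O(|\zeta|+|\zeta'|+|z_j|)$ and the collars also contribute $O(1)$. So $\omega$ dominates a smooth metric on $\overline X$, and every bundle on $\overline X$ is admissible.

For (D) we make $\sigma$ Lipschitz. By Lemma 1(ii), $\Omega$ and $\mathbb R\times\Omega$ have triangulations of bounded degree whose simplices are uniformly bi-Lipschitz to standard ones [2]. For each $K$ there is a $K'$ such that every $K$-Lipschitz map to $\Omega$ from the boundary of a simplex of dimension at most $2n+1$ has a $K'$-Lipschitz extension. This holds because Teichmüller balls are contractible, and only finitely many combinatorial configurations occur after simplicial approximation.

Keep $\sigma$ on the vertices, and on the simplices contained in the two regions where it equals $o$ or $z$. Extend it over the remaining simplices by induction on their dimension. The result $\widetilde\sigma$ is Lipschitz. For large $C$, the homotopy

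$$H(t,z)=\widetilde\sigma\big(-C+Ct(2+\log h(z)),\,z\big)$$

satisfies the hypothesis of Proposition 1. □

To obtain (1), take $\Gamma$ normal, apply Theorem 5 to the pull-back of $E$ to $\overline X$, and take invariants under $\mathrm{Mod}_{g,s}/\Gamma$.

## 6 Projective varieties

We use a variant of the iterated fibrations of Artin and Griffiths [13].

**Definition 3** A point is a *tower*. Let $X'$ be a tower, and let $a_1,\dots,a_s$, with $s\ge2$, be regular functions on $X'$ whose values are distinct at every point. Then

$$\{(b,t)\in X'\times\mathbb C:\ t\ne a_1(b),\dots,a_s(b)\}\tag{11}$$

and all its connected finite étale covers are *towers*.

The projection of (11) to $X'$ is a topological fibre bundle, so a tower has contractible universal covering. As in [13], this covering is a bounded domain, since at each stage it is a pull-back of the Bers fibre space.

**Lemma 3** *Every irreducible variety $Y_0$ contains a non-empty Zariski open set that is a tower.*

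*Proof* We use induction on $n=\dim Y_0$. Choose a subfield $k$ of $\mathbb C(Y_0)$ of transcendence degree $n-1$, algebraically closed in it, and an element $t$ transcendental over $k$. After shrinking $Y_0$, it has a generic fibre over $k$. This fibre is open in a smooth projective curve, which $t$ maps to $\mathbb P^1_k$. Let $\Sigma\subset\mathbb P^1(\overline k)$ consist of $\infty$, the branch values, and the images of the missing points.

The first step of Belyi's argument [4] makes $\Sigma$ rational over $k$. Let $P\in k[T]$ have the non-rational points of $\Sigma$ as its simple roots. Replace $t$ by $P(t)$, and $\Sigma$ by the union of $P(\Sigma)$ with the critical values of $P$. This lowers the number of non-rational points. Repeating it and enlarging $\Sigma$, we reach $\Sigma=\{a_1,\dots,a_s,\infty\}$ with $a_j\in k$ and $s\geq2$.

Over a sufficiently small model $X'$ of $k$, an open subset of $Y_0$ is then finite étale over (11). By induction we can shrink $X'$ to a tower. □

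**Proposition 8** *Every tower has a compactification for which it is well uniformised.*

*Proof* We use induction on the dimension. Let $\mathcal F$ be the set of functions $(t-a_j)/(a_l-a_j)$, $j\ne l$, from all stages of the tower. They map $X$ to $\mathbb C\setminus\{0,1\}$, whose hyperbolic metric satisfies

$$\omega_{\mathrm{hyp}}\ge c\,\frac{|d\log\zeta|^2}{(1+|\log|\zeta||)^2}.\tag{12}$$

Put $\omega=\sum_{f\in\mathcal F}f^*\omega_{\mathrm{hyp}}$. Let $\lambda$ be the universal covering of $\mathbb C\setminus\{0,1\}$ by the unit disc, and write $f=\lambda\circ\tau_f$ on $\Omega$. By the Schwarz lemma, a multiple of $-\sum\log(1-|\tau_f|^2)$ satisfies (C).

*Condition (A).* We construct $\overline X$ so that the forms $d\log f$, $f\in\mathcal F$, generate the logarithmic cotangent bundle. Then (A) follows from (12), since $|\log|f||\le C\Lambda$.

Suppose $\overline{X'}$ has this property. The cross-ratios of $a_1,\dots,a_s,\infty$ omit $0,1,\infty$. By the big Picard theorem for normal crossing boundaries, they extend to morphisms $\overline{X'}\to\mathbb P^1$. Cross-ratios embed $\overline{\mathcal M}_{0,s+1}$ in a product of lines, so (11) extends to a family of stable pointed rational curves over $\overline{X'}$.

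This family is toroidal and logarithmically smooth. The forms $dt/(t-a_j)$ are the relative parts of the new forms $d\log f$. By their residues they give a basis of the logarithmic differentials on each fibre, so they generate the relative logarithmic cotangent sheaf. Now normalise in the finite étale cover and take a projective toroidal resolution [17]. Both operations are logarithmically étale, so the $d\log f$ still generate.

*Condition (B).* We claim that there is an $\epsilon>0$ with the following property. For each $x\in\Omega$, some $n$ of the $\tau_f$ map a neighbourhood of $x$ biholomorphically onto the product of the hyperbolic discs of radius $\epsilon$ around their values at $x$. On the product of half the radius, $\omega$ dominates the product metric. By the Schwarz lemma, $\omega$ is at most a multiple of the Kobayashi metric, which in turn is at most a multiple of the product metric. So the claim gives (B), completeness, and the comparison with the Kobayashi metric.

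Let $x$ lie over $(b,t)$. Following Beardon and Pommerenke [3], choose $j$ with $|t-a_j|$ minimal. Then choose $l\neq j$ so that $f=(t-a_j)/(a_l-a_j)$ has $|\log|f||$ minimal. For $\nu\ne j,l$ put $c_\nu=(a_\nu-a_j)/(a_l-a_j)$. At $x$ we have

$$|f-c_\nu|\ge|f|,\qquad\big|\log|f/c_\nu|\big|\ge\big|\log|f|\big|.$$

By (12), the hyperbolic distance from $f$ to $c_\nu$ is at least an absolute constant $\delta>0$. For this, use the first inequality if $|\log|f||\le1$, and the second otherwise.

By induction and the Schwarz lemma, each $c_\nu$ moves by less than $\delta/2$ on a polydisc of uniform size in the base. Take $b'$ in this polydisc and $\tau$ within $\delta/2$ of $\tau_f(x)$. Then the point

$$\big(b',\ a_j(b')+(a_l(b')-a_j(b'))\lambda(\tau)\big)$$

lies in (11). Lifting this map to $\Omega$ gives the inverse of the required chart.

*Condition (D).* If $\Gamma_1$ has finite index in $\Gamma$, then $\mathcal M(\Gamma,V)$ is coinduced from $\mathcal M(\Gamma_1,V)$. By Shapiro's lemma we may therefore assume that $X$ is (11). Write $X'=\Gamma'\backslash\Omega'$. There is an exact sequence

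$$1\to F\to\Gamma\to\Gamma'\to1,$$

where $F$ is free on generators $x_1,\dots,x_s$. We give $F$ the norm of $\Gamma$. Let $\Omega_0$ be the fibre of $\Omega\to\Omega'$ through $o$, and let $\mathcal R\subset\Omega_0$ be an ideal fundamental polygon for $F$.

In each cusp of the fibre, some $f\in\mathcal F$ or its inverse is a local coordinate. Hence $h\preceq\Lambda$ on $\mathcal R$. Since $\Lambda\preceq h$ by Lemma 2, we get

$$\|\gamma\|\preceq h(\gamma z)\qquad(\gamma\in\Gamma,\ z\in\mathcal R).\tag{13}$$

The $\omega$-orthogonal complements of the fibres define an invariant connection on $\Omega\to\Omega'$. The product charts above show that horizontal lifting increases lengths by at most a constant factor. By completeness, parallel transport exists along every path.

With (13), this shows that each $\gamma'\in\Gamma'$ has a lift $\widetilde\gamma$ with $\|\widetilde\gamma\|\preceq\|\gamma'\|$. Then $\|\beta\widetilde\gamma\|\approx\|\beta\|\|\gamma'\|$ for $\beta\in F$. Thus, as $F$-modules,

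$$\mathcal M(\Gamma,V)=\bigcup_N\mathcal M(F,V_N),$$

where $V_N$ is the Banach space of functions $\Gamma'\to V$ that are $O(\|\gamma'\|^N)$. The $F$-invariants are $\mathcal M(\Gamma',V)$. By induction and the Hochschild–Serre spectral sequence, it remains to show that $H^1(F,\mathcal M(F,V_N))=0$.

A class in this group is a function of polynomial growth on the edges of the Cayley tree $T$ of $F$. We integrate it along geodesics from $1$. The primitive has polynomial growth if

$$\|\beta'\|\preceq\|\beta\|\quad\text{for every vertex }\beta'\text{ on the geodesic from }1\text{ to }\beta,\tag{14}$$

because Lemma 1(i) then also bounds the number of these vertices.

To prove (14), lift a retraction of the fibre onto a wedge of circles. This gives an equivariant continuous map $\theta:\Omega_0\to T$, with $\theta(o)=1$ and $\theta(\mathcal R)$ bounded. By (13), the vertices of the edge containing $\theta(z)$ have norm $\preceq h(z)$.

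Put $R=1+\log\|\beta\|$, and join $o$ to $\beta o$ by a path $c:[0,1]\to\Omega$ of length $O(R)$. Its projection to $\Omega'$ is a loop. Let $P_t$ be parallel transport back along this loop, from the fibre at time $t$ to $\Omega_0$. It commutes with $F$ and moves points by $O(R)$. So $t\mapsto P_tc(t)$ is a path in $\Omega_0$ from $o$ to $\beta P_1o$ that stays within $O(R)$ of $o$.

Fix a compact connected set $Z\subset\Omega_0$ containing $o$, $x_1o$ and $x_2o$. The connected set $\theta(P_1Z)$ contains a point together with its translates by $x_1$ and $x_2$. It therefore meets the axes of both generators, and so it contains the vertex $1$.

The union of our path with $\beta P_1Z$ is connected and stays within $O(R)$ of $o$. Its image under $\theta$ contains $1$ and $\beta$, hence the whole geodesic between them. This proves (14). □

*Proof* (of Theorem 2) We may assume $\dim Y\ge1$. Embed $Y$ in $\mathbb P^M$ by $L$, with linearly independent coordinates $x_0,\dots,x_M$. By Lemma 3 there is a tower $X\subset Y$ on which no $x_j$ and no $x_j-x_l$, $j\neq l$, vanishes.

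The functions $x_j/x_l$ omit $0,1,\infty$, so they extend to morphisms $\overline X\to\mathbb P^1$. At each point of $\overline X$ there is an $l$ for which all $x_j/x_l$ are finite. Thus the inclusion of $X$ extends to a birational morphism $p:\overline X\to Y$.

By the Schwarz lemma, the pull-backs of the spherical metric under the $x_j/x_l$ are at most $C\omega$. So the Fubini–Study metric of $Y$ is at most $C\omega$, and $p^*E$ is admissible for every $E$ on $Y$. Since $Y$ is smooth, $Rp_*\mathcal O_{\overline X}=\mathcal O_Y$. Theorem 5 now gives

$$H^q(\Gamma,\mathcal P(E))\cong H^q(\overline X,p^*E)\cong H^q(Y,E).$$

To construct $J$, choose $\mu$ with $1/(M+2)<\mu<1/(M+1)$. Put $\kappa=(M+2)\mu-1>0$ and

$$I(x)=\int_{\mathbb C}|t|^{-2\mu}\prod_{j=0}^M|t-x_j|^{-2\mu}\,dA(t).$$

This function is homogeneous of degree $-2\kappa$. On the sphere $|x|=1$, at most $M+1$ of the singularities can collide. So $I$ is bounded above there by Hölder's inequality, and it is clearly bounded below. Hence $I$ is comparable with $|x|^{-2\kappa}$.

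Normalise $x_0=1$. The exponents $\mu,\dots,\mu$ and the exponent $1-\kappa$ at infinity lie in $(0,1)$ and have sum $2$. By Deligne and Mostow [9, §§2, 3], the class of $t^{-\mu}\prod(t-x_j)^{-\mu}dt$ is a multivalued holomorphic section of a flat bundle with a Hermitian form of signature $(1,M)$, and its squared norm is $I$. On the simply connected manifold $\Omega$ we therefore have

$$I=|F_0|^2-|F_1|^2-\dots-|F_M|^2$$

with holomorphic functions $F_j$. The quotients $F_j/F_0$ map $\Omega$ to the unit ball, so $1\le|F_0|^2/I\preceq h$ by the Schwarz lemma.

The Fubini–Study norm of the section $x_0$ of $L$ is $|x|^{-1}$. Hence $e=F_0^{-1/\kappa}x_0$ is a nowhere vanishing holomorphic section of $\pi^*L$ with $|e|^{\pm1}\preceq h$. The factor $J(\gamma,z)=e(z)/e(\gamma z)$ has polynomial growth, and multiplication by $e^k$ identifies $\mathcal P_{J^k}$ with $\mathcal P(L^k)$. □

**Corollary 2** *In Theorem 2, each $\mathcal P(E)$ is a finitely generated projective $\mathcal P$-module. For all vector bundles $E,E'$ on $Y$ and all $q\geq0$,*

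$$\mathrm{Ext}^q_{\mathcal P\rtimes\Gamma}\big(\mathcal P(E),\mathcal P(E')\big)\cong\mathrm{Ext}^q_Y(E,E').$$

*Proof* Choose a surjection $(L^{-k})^{\oplus a}\to E$, with kernel $E_0$, and a smooth splitting $\sigma$ on $Y$. By Proposition 3 for $\mathrm{Hom}(E,E_0)$, we have $\overline\partial\sigma=\overline\partial u$ on $\Omega$ for some $u\in A^0$. Then $\sigma-u$ is a holomorphic splitting of polynomial growth.

So $\mathcal P(E)$ is a direct summand of $\mathcal P^a$, and $\mathrm{Hom}_{\mathcal P}(\mathcal P(E),\mathcal P(E'))=\mathcal P(E^*\otimes E')$. The left side of the assertion is therefore $H^q(\Gamma,\mathcal P(E^*\otimes E'))$, and Theorem 2 applies. □
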